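\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm,geometry}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{example}{Example}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\N}{\mathcal N}
\newcommand{\E}{\mathcal E}
\newcommand{\W}{\mathcal W}
\newcommand{\U}{\mathcal U}
\newcommand{\A}{\mathcal A}
\newcommand{\J}{\mathcal J}
\newcommand{\one}{\mathbf 1}
\newcommand{\lo}{\underline{\sigma}}
\newcommand{\hi}{\overline{\sigma}}
\newcommand{\los}{\underline{s}}
\newcommand{\his}{\overline{s}}
\begin{document}

\title{A Central Limit Theorem, Quantum Feedback and Second-Order Coding Rates}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper concerns communication over a quantum channel when the receiver can return arbitrary quantum systems to the sender. It is known that $n$ uses carry $nC+O(\sqrt n)$ nats, where $C$ is the entanglement-assisted capacity. We determine the coefficient of $\sqrt n$ for every finite-dimensional channel and every error probability. It depends only on the smallest and the largest information variance of a capacity-achieving input. The same method gives the exact second-order term in the adaptive discrimination of a channel from a constant channel, and a corresponding bound for entropy accumulation. The converse results rest on a central limit theorem for interactive quantum protocols with unrestricted memory.
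\end{abstract}

\section{Introduction}

Consider the following communication problem. A sender wishes to convey one of $M$ messages by using a noisy quantum channel $n$ times. She and the receiver share as much entanglement as they like. Between uses, he may process what he holds and return any part of it to her without noise. Let $M^*(n,\varepsilon)$ be the largest $M$ for which the error probability can be held to $\varepsilon$. Bowen (2004) showed that such feedback leaves the capacity at the entanglement-assisted value $C$ of Bennett et al.\ (2002). The strong converse of Cooney, Mosonyi and Wilde (2016) sharpens this to $\log M^*(n,\varepsilon)=nC+O(\sqrt n)$. Our subject is the coefficient of $\sqrt n$, the \emph{second-order rate}, which says how far from capacity a code of given length must operate.

For classical channels without feedback this coefficient goes back to Strassen (1962). Two later papers are closest to ours. Datta, Tomamichel and Wilde (2016) prove a Gaussian lower bound for entanglement-assisted codes without feedback, with a matching converse for covariant channels.\footnote{For codes with neither assistance nor feedback, see Tomamichel and Tan (2015) and Song and Fang (2026).} Wagner, Shende and Altu\u{g} (2020) study classical channels with feedback. They show that ``timid/bold'' coding beats the Gaussian rate when optimal inputs have different variances, and that feedback does not help otherwise. To our knowledge, the second-order rate of a general quantum channel with feedback has remained open, even when the optimal input is unique.

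Two obstacles stand in the way. First, an adaptive protocol has no permutation symmetry, so it cannot be reduced to independent copies of a state. Second, the classical remedy is to view accumulated information as a martingale, and a quantum protocol provides no such process. Different amounts of information occur in superposition, and later operations can make them interfere. R\'enyi divergences avoid both obstacles, but they give tail bounds of Chernoff type and so miss the coefficient.

Informally, our results are these.
\begin{enumerate}
\item The second-order rate is an explicit function of $\varepsilon$ and of the two extreme information variances among optimal inputs. It is unchanged if the sender is also given the environment of the channel.
\item If the two variances agree, then the rate is Gaussian and feedback has no value at this order.
\item In general, entanglement and a bounded number of classical feedback bits come arbitrarily close to the optimal rate.
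\item The same function governs adaptive discrimination between a channel and a constant channel. It also bounds the min-entropy produced by a device with quantum memory.
\end{enumerate}

The proofs build on the central limit theorem (CLT) that Chen, Epstein and Zhang (2021) developed for a bandit problem. They treat a strategy as a choice of conditional variances from an interval. They then bound all strategies at once, by telescoping along an explicit function whose curvature changes sign at a single threshold. We apply that idea to a vector-valued function which plays the part of the tail of the missing martingale. One further step is needed, because here the conditional variance need not lie in the relevant interval at all.

Section 2 describes the model and the results, and Section 3 presents the CLT. Appendix A proves the CLT, and Appendix B derives the results from it and constructs the codes.

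\section{Communication with Feedback}

\subsection{Protocols, information and optimization}

All Hilbert spaces are finite-dimensional and logarithms are natural. A channel is given by an isometry $V:A\to B\otimes E$, through $\N(\rho)=\Tr_EV\rho V^*$. Its complement is $\N^c(\rho)=\Tr_BV\rho V^*$. We write $S$ for von Neumann entropy, $D(\rho\|\alpha)=\Tr\rho(\log\rho-\log\alpha)$, and $\Phi$ for the standard normal cdf.

\subsubsection{Protocols}

A \emph{protocol} starts from a unit vector $\phi$ shared by the two parties. Each of its $n$ rounds has three steps.
\begin{enumerate}
\item[(a)] The receiver applies an isometry to his system and hands a subsystem to the sender.
\item[(b)] The sender applies an isometry to her system, whose output includes a copy of $A$.
\item[(c)] $V$ acts on $A$. The receiver gets $B$ and the sender gets $E$.
\end{enumerate}
A party's \emph{strategy} is his or her sequence of isometries. There is no bound on the sizes of their systems. The final vector is denoted $\Psi$. General local operations are covered by passing to dilations. The usual feedback model is the case in which the sender never touches $E$.

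\subsubsection{Information}\label{sec-info}

For a state $\rho$ on $A$, let $\psi\in R\otimes B\otimes E$ be the result of applying $V$ to a purification of $\rho$. Subscripts denote marginals. With $\beta_\rho=\N(\rho)$, the mutual information and its variance are
\begin{equation}\label{Iv}
\begin{split}
I(\rho)&=D(\psi_{RB}\|\psi_R\otimes\beta_\rho),\\
v(\rho)&=\Tr\psi_{RB}\bigl(\log\psi_{RB}-\log(\psi_R\otimes\beta_\rho)-I(\rho)\bigr)^2 .
\end{split}
\end{equation}
Let $C=\max I$, let $\Pi$ be the set of maximizers, and put
\[
\lo^2=\min_{\rho\in\Pi}v(\rho),\qquad \hi^2=\max_{\rho\in\Pi}v(\rho).
\]

\subsubsection{Optimization}

A \emph{code} for $M$ messages consists of $\phi$, a strategy for the receiver, a strategy for the sender for each message $\mu$, and a final measurement $(\Lambda_\mu)_{\mu\le M}$ by the receiver. Messages are equally likely. Then $M^*(n,\varepsilon)$ is the largest $M$ for which some $n$-round code has error probability at most $\varepsilon$.

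\subsection{Results}

\subsubsection{Value}

For $0\le\los\le\his$ with $\his>0$, define the continuous cdf
\begin{equation}\label{F}
F_{\los,\his}(z)=
\begin{cases}
\dfrac{2\his}{\los+\his}\,\Phi(z/\his)& z\le0,\\[2ex]
1-\dfrac{2\los}{\los+\his}\,\Phi(-z/\los)& z>0,
\end{cases}
\end{equation}
where the second line means $1$ if $\los=0$. If $\hi>0$, put $p(c)=F_{\lo,\hi}(-c)$. The equation $p(r)=1-\varepsilon$ then has the unique solution
\begin{equation}\label{r}
r(\varepsilon)=
\begin{cases}
\lo\,\Phi^{-1}\Bigl(\dfrac{\lo+\hi}{2\lo}\,\varepsilon\Bigr)&\text{if }\varepsilon\le\dfrac{\lo}{\lo+\hi},\\[2ex]
-\hi\,\Phi^{-1}\Bigl(\dfrac{\lo+\hi}{2\hi}\,(1-\varepsilon)\Bigr)&\text{otherwise.}
\end{cases}
\end{equation}
If $\hi=0$, put $p(c)=1\{c\le0\}$ and $r(\varepsilon)=0$.

\begin{thm}\label{thm-value}
For every channel and every $\varepsilon\in(0,1)$,
\[
\log M^*(n,\varepsilon)=nC+r(\varepsilon)\sqrt n+o(\sqrt n).
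\]
\end{thm}

Nothing is assumed about symmetry, about uniqueness or rank of optimal inputs, or about positivity of the variances. The next example shows that $r$ can be far from Gaussian.

\begin{example}
The input is a control bit together with a qubit. The channel measures the bit, obtaining $b$, and outputs the qubit after applying a Pauli operator drawn from a distribution $q_b$. Let $q_0$ be uniform on two points, and let $q_1$ have full support and entropy $\log2$. The function $S(\rho)-S(\N^c(\rho))$ is concave, and is invariant under phase flips of the bit and Pauli conjugations of the qubit. It is therefore maximal at some state $\operatorname{diag}(t,1-t)\otimes\one/2$, and it vanishes at all of them. Hence $C=\log2$, and both values of $b$ are optimal, with variances $\operatorname{Var}_{q_b}(\log q_b)$. Thus $\lo=0<\hi$, and $r(\varepsilon)=\hi\,\Phi^{-1}(\frac{1+\varepsilon}2)$ is positive at every error level.
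\end{example}

\subsubsection{Strategies and the role of feedback}

If $\lo=\hi=\sigma$, then $r(\varepsilon)=\sigma\Phi^{-1}(\varepsilon)$. Datta, Tomamichel and Wilde (2016) attain this rate without feedback. So for such channels, including all those with a unique optimal input, feedback gains only $o(\sqrt n)$ nats. In general very little feedback is needed.

\begin{thm}\label{thm-strategy}
Let $c<r(\varepsilon)$. There is an integer $b$ such that, for all large $n$, some code has $\log M\ge nC+c\sqrt n$ and error probability at most $\varepsilon$, makes no use of $E$, and returns at most $b$ classical bits to the sender in total.
\end{thm}

In particular, Theorem \ref{thm-value} holds also in the usual feedback model. The code uses the high-variance input when transmission is behind schedule, and the low-variance input when it is ahead. This rule, and the formula (\ref{r}) as an achievable classical rate, are due to Wagner, Shende and Altu\u{g} (2020). Their sender computes her position from the observed outputs. Ours cannot, so we let the receiver decode each block at a random time and use the elapsed time as the position.

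\subsubsection{Stein's lemma and entropy accumulation revisited}

Fix a state $\beta>0$ on $B$, and take $\beta_\rho=\beta$ for all $\rho$ in (\ref{Iv}). Write $C_\beta$ and $r_\beta$ for the resulting $C$ and $r$.

An experimenter has $n$ adaptive uses of a channel that is either $\N$ or the constant channel $\rho\mapsto\beta$. Let $b_n(\varepsilon)$ be his least probability of wrongly announcing $\N$, subject to recognizing $\N$ with probability at least $1-\varepsilon$. The first-order behavior of $b_n$ is due to Cooney, Mosonyi and Wilde (2016).

For a second application, let $B=X\otimes Y$, and suppose that $\Tr_X\N(\rho)$ equals a fixed state $\varphi>0$ for all $\rho$. For instance, $Y$ may be a public random setting and $X$ a secret outcome. The sender is now a device with memory. The receiver is an adversary who does not act on the copies of $X$, and $Q$ denotes the rest of his final system. Recall that $H^\epsilon_{\min}(X^n|Q)$ is the largest $\lambda$ such that $\tilde\rho\le e^{-\lambda}\one\otimes\nu_Q$ for some state $\nu_Q$ and some subnormalized $\tilde\rho$ within purified distance $\epsilon$ of the true state.

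\begin{thm}\label{thm-fixed}
Let $\varepsilon\in(0,1)$.

\noindent(i) $-\log b_n(\varepsilon)=nC_\beta+r_\beta(\varepsilon)\sqrt n+o(\sqrt n)$.

\noindent(ii) In the second setting, let $\beta=(\one_X/\dim X)\otimes\varphi$ and $h_*=\min_\rho S(X|YR)_\psi$. Then, uniformly over protocols,
\[
H^{\sqrt\varepsilon}_{\min}(X^n|Q)\ge nh_*-r_\beta(1-\varepsilon)\sqrt n-o(\sqrt n).
\]
\end{thm}

When the extreme variances agree, the bound in (ii) is $nh_*+\sigma\Phi^{-1}(\varepsilon)\sqrt n-o(\sqrt n)$. For classical $X$, independent rounds attain it (Tomamichel and Hayashi 2013), so memory and adaptivity cost nothing at second order. The theorems of Dupuis, Fawzi and Renner (2020), Dupuis and Fawzi (2019) and Metger et al.\ (2024) have a second-order term of Chernoff type. On the other hand, they are non-asymptotic, hold uniformly over large classes of channels, and allow conditioning on tests. Part (ii) does none of these things.

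\section{A Central Limit Theorem}

\subsection{Preliminaries}

We treat together the \emph{free case} $\beta_\rho=\N(\rho)$ and the \emph{fixed case} $\beta_\rho=\beta$. The symbols $I,C,\Pi,\lo,\hi,p,r$ refer to the case at hand. Let $\mathcal B$ be the set of all states on $B$ in the free case, and $\{\beta\}$ in the fixed case. In the free case we shrink $B$ so that $\N(\one)>0$.

For any vector $\chi$ shared by the parties, let $[\chi]$ be the receiver's marginal of $|\chi\rangle\langle\chi|$. The map $\chi\mapsto[\chi]$ is convex in the operator order. Step (a) of round $i$ acts on $[\chi]$ by a channel $\mathcal D_i$, and step (b) does not change it. Given $\beta_1,\dots,\beta_n\in\mathcal B$, set
\[
\nu_0=[\phi],\qquad \nu_i=\mathcal D_i(\nu_{i-1})\otimes\beta_i .
\]
A \emph{null state} is a convex combination of such states $\nu_n$. It is what the receiver would hold if the channel ignored its inputs.

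\subsection{Certificates}

A \emph{certificate} is a triple of positive definite operators $\alpha,\beta,\tau$ on $A,B,E$ with $\beta\in\mathcal B$ and $\N^c(\alpha)\le\tau$. We associate with it
\[
K=\one\otimes\log\tau-\log\beta\otimes\one,\qquad L=\log\alpha+C,\qquad \Delta=V^*KV-L ,
\]
and call $\Delta$ its \emph{drift}. In terms of spectral projections, $V=\sum_{\kappa,\ell}P^K_\kappa VP^L_\ell$. Think of the term $(\kappa,\ell)$ as a branch on which the receiver gains $C+\kappa-\ell$ nats. Then $\Delta$ acts as the conditional mean of $\kappa-\ell$. When $\Delta=0$, the operator $\Gamma$ below acts as its conditional variance.

\begin{lemma}\label{lem-cert}
(i) If $\Delta$ is Hermitian and $I(\rho)\le C+\Tr\rho\Delta$ for all states $\rho$, then $\Delta$ is the drift of a certificate. In particular, some certificate has drift zero.

\noindent(ii) For a certificate with drift zero, $\Gamma=V^*K^2V-L^2$ is positive semidefinite, and $v(\rho)=\Tr\rho\Gamma$ for all $\rho\in\Pi$.

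\noindent(iii) Let $\his>\hi$, and let $\los=0$ or $0<\los<\lo$. For some $\theta>0$ there are certificates with drifts
\[
\Delta_+=\theta(\his^2-\Gamma)\quad\text{and}\quad\Delta_-=\theta(\Gamma-\los^2).
\]
\end{lemma}

The spectrum of $\Gamma$ may extend beyond $[\lo^2,\hi^2]$. Part (iii) compensates for this: an input whose variance is too large or too small loses information at a linear rate.

\subsection{The theorem}

\begin{thm}\label{thm-CLT}
Let $c\in\mathbb R$ and $q>p(c)$. There is $n_0$, depending only on $V,\mathcal B,c,q$, such that the following holds for $n\ge n_0$. For every $\phi$ and every strategy of the receiver there is a null state $\nu$ such that, for every strategy of the sender,
\begin{equation}\label{split}
\Psi=\xi+\eta\quad\text{with}\quad\|\xi\|^2\le q\quad\text{and}\quad[\eta]\le e^{nC+c\sqrt n}\,\nu .
\end{equation}
\end{thm}

Classically, (\ref{split}) would say that a log-likelihood ratio exceeds $nC+c\sqrt n$ with probability at most $q$. For $\lo>0$, the value $p(c)$ is the limit in Corollary A.3 of Chen, Epstein and Zhang (2021). There it is the largest limiting probability that a normalized martingale with conditional variances in $[\lo^2,\hi^2]$ ends above $c$. The underlying control problem was solved by McNamara (1983).

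The proof maintains a splitting $\xi(x)+\eta(x)$ of the current vector for every level $x$ at once. Each use of the channel moves the branch $(\kappa,\ell)$ by $(\kappa-\ell)/\sqrt n$ along the $x$-axis. Plancherel's theorem controls $\eta$. The quantity $\int H_x(t,x)\|\xi(x)\|^2dx$ replaces the expectation of a test function $H$ and is telescoped. The certificates of Lemma \ref{lem-cert}(iii) are mixed in, with weights of order $n^{-1/2}$, so that $\Gamma$ cancels from each step.

Some ingredients are familiar from other contexts. Families such as $\tau^zV\alpha^{-z}$ occur in interpolation proofs of entropy inequalities (Wilde 2015). Bounding a protocol by varying a dilation of the channel is standard in quantum metrology (Fujiwara and Imai 2008). Lemma \ref{lem-cert}(ii) is a form of Petz's (1986) condition for equality in data processing, which we prove with a variational formula of Kosaki (1986).

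\appendix

\section{Appendix: Main Proofs}

\subsection{Lemmas}

\noindent\textbf{Proof of Lemma \ref{lem-cert}.} Put $\Sigma(\rho)=S(\rho)-S(\N^c(\rho))$. This is the entropy of $B$ conditional on $E$ in the state $V\rho V^*$, so it is concave (Lieb and Ruskai 1973). Put $g(\rho,\beta)=\Sigma(\rho)-\Tr\N(\rho)\log\beta$. Then $I(\rho)=\min_{\beta\in\mathcal B}g(\rho,\beta)$, and $\beta_\rho$ is the only minimizer.

\smallskip
\noindent\textbf{(i)} \emph{Step 1: some $\beta>0$ in $\mathcal B$ has $\tilde g(\rho,\beta):=g(\rho,\beta)-\Tr\rho\Delta\le C$ for all $\rho$.} In the fixed case this is the hypothesis. In the free case, let $\rho_0$ maximize $I(\rho)-\Tr\rho\Delta$. Put $\rho_t=(1-t)\rho_0+t\rho$ and $\beta_t=\N(\rho_t)$. By maximality and concavity,
\[
\tilde g(\rho_0,\beta_0)\ge\tilde g(\rho_t,\beta_t)\ge(1-t)\tilde g(\rho_0,\beta_0)+t\,\tilde g(\rho,\beta_t).
\]
So $\tilde g(\rho,\beta_t)\le C$ for $0<t<1$, and $\tilde g(\rho,\beta_0)\le C$ by lower semicontinuity. Taking $\rho>0$ shows that $\beta_0>0$.

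\emph{Step 2: for any isometry $V$ and Hermitian $G$ with $\Sigma(\rho)\le\Tr\rho G$ for all $\rho$, there are $\alpha,\tau>0$ with}
\begin{equation}\label{dual}
\N^c(\alpha)\le\tau,\qquad V^*(\log\tau)V-\log\alpha=G .
\end{equation}
With $G=C+\Delta+V^*(\log\beta)V$ this proves (i). We use induction on $\dim A$. If $\dim A=0$, take $\tau=\one$.

Let $\rho$ maximize $\Sigma(\rho)-\Tr\rho G$, with maximum $-d\le0$, and put $\tau_1=\N^c(\rho)$. Let $P,P'$ be the support projections of $\rho,\tau_1$, and $Q,Q'$ their complements. Then $Q'VP=0$. For every state $\omega$ on $E$ and $s>0$, nonnegativity of relative entropy gives
\begin{equation}\label{gibbs}
S(\omega)\le-\Tr\omega\log(\tau_1+sQ')+s\dim E .
\end{equation}
Suppose $Q\neq0$, and let $\rho'=Q/\Tr Q$. By (\ref{gibbs}) with $s=t$,
\[
\Sigma((1-t)\rho+t\rho')\ge\Sigma(\rho)+\bigl(1-\Tr Q'\N^c(\rho')\bigr)\,t\log(1/t)-O(t).
\]
Maximality forces $\Tr Q'\N^c(\rho')=1$, that is, $P'VQ=0$. Hence $VP=P'V$, which is true also if $Q=0$.

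Next let $Y$ be Hermitian with $PYP=QYQ=0$, and let $\rho_t=e^{itY}\rho e^{-itY}$. With respect to $P\oplus Q$, the commutator $Y\rho-\rho Y$ is off-diagonal, while $V^*\log(\tau_1+t^2Q')V$ is block diagonal. So (\ref{gibbs}) with $s=t^2$ gives $\Sigma(\rho_t)\ge\Sigma(\rho)-O(t^2\log(1/|t|))$. Maximality now forces $\Tr Y(\rho G-G\rho)=0$ for all such $Y$. Thus $\rho GQ=0$, and $G$ is block diagonal.

Both entropies are smooth at $\rho$ among states supported by $P$. The first-order condition there is
\[
V^*(\log\tau_1)V-\log\rho-G=-d\quad\text{on }PA,
\]
the constant being found by taking the trace against $\rho$. So $(e^{-d}\rho,\tau_1)$ solves (\ref{dual}) for $V:PA\to B\otimes P'E$. By induction (\ref{dual}) has a solution for $V:QA\to B\otimes Q'E$. Take direct sums.

\smallskip
\noindent\textbf{(ii)} Since $V^*KV=L$, we have $\Gamma=(KV-VL)^*(KV-VL)\ge0$. For $t>0$ define, with the Hilbert--Schmidt norm,
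\[
m_t(\rho,\alpha)=\min_Z\ \|(\one-Z)\rho^{1/2}\|_2^2+t^{-1}\|\alpha^{1/2}Z\|_2^2 .
\]
The unique minimizer is $Z_t=\sum_{a,y}\frac{ty}{ty+a}P^\alpha_aP^\rho_y$, and the minimum is $\sum_{a,y}\frac{ya}{ty+a}\Tr P^\alpha_aP^\rho_y$. Integrating term by term,
\begin{align}
\int_0^\infty\Bigl(\frac1{1+t}-m_t(\rho,\alpha)\Bigr)\frac{dt}t&=D(\rho\|\alpha),\label{int1}\\
\int_0^\infty\Bigl(Z_t-\frac t{1+t}\Bigr)\frac{dt}t&=\log\rho-\log\alpha\quad\text{on the support of }\rho.\label{int2}
\end{align}
Write $\rho_E=\N^c(\rho)$, let $Z'_t$ be the minimizer for $(\rho_E,\tau)$, and try $Z=V^*Z_t'V$. Then
\begin{align*}
\|(\one-Z)\rho^{1/2}\|_2&\le\|(\one-Z_t')V\rho^{1/2}\|_2=\|(\one-Z'_t)\rho_E^{1/2}\|_2,\\
\|\alpha^{1/2}Z\|_2&\le\|\alpha^{1/2}V^*Z_t'\|_2\le\|\tau^{1/2}Z'_t\|_2 .
\end{align*}
So $m_t(\rho,\alpha)\le m_t(\rho_E,\tau)$, and $D(\rho\|\alpha)\ge D(\rho_E\|\tau)$ by (\ref{int1}). Zero drift gives
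\[
C-I(\rho)=\bigl(g(\rho,\beta)-I(\rho)\bigr)+\bigl(D(\rho\|\alpha)-D(\rho_E\|\tau)\bigr).
\]
For $\rho\in\Pi$ both brackets must vanish. Hence $\beta=\beta_\rho$ and, by continuity, $m_t(\rho,\alpha)=m_t(\rho_E,\tau)$ for all $t$. It follows that $V^*Z'_tV=Z_t$, and that $Z_t'V\rho^{1/2}$ maps into the range of $V$. Thus $Z'_tV\rho^{1/2}=VZ_t\rho^{1/2}$. By (\ref{int2}), $(\log\rho_E-\log\tau)V\rho^{1/2}=V(\log\rho-\log\alpha)\rho^{1/2}$, or equivalently
\[
(\log\rho_E-\log\beta_\rho-C)V\rho^{1/2}-V\rho^{1/2}\log\rho=(KV-VL)\rho^{1/2}.
\]
Identify $\psi$ with $V\rho^{1/2}$, and recall that $(\log\psi_{RB})\psi=(\log\psi_E)\psi$. The squared norm of the left side is then $v(\rho)$, and that of the right side is $\Tr\rho\Gamma$.

\smallskip
\noindent\textbf{(iii)} The compact set $\{\rho:\Tr\rho\Gamma\ge\his^2\}$ misses $\Pi$ by (ii), so $C-I$ is bounded away from zero on it. Hence $\Delta_+$ satisfies the hypothesis of (i) for small $\theta$. The same argument applies to $\Delta_-$ if $\los>0$, and $\Delta_-\ge0$ if $\los=0$. \hfill$\blacksquare$

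\medskip
The next lemma supplies the test function.

\begin{lemma}\label{lem-H}
Let $0\le\los<\his$, $c_0<c_1$ and $q>F_{\los,\his}(-c_0)$. There are $h>0$ and smooth functions $H$ and $a_\pm\ge0$ on $[0,1]\times\mathbb R$ such that:
\begin{enumerate}
\item[(1)] $w:=H_x\ge he^x$, while $H$, $a_\pm$ and each of their derivatives are $O(e^x)$ on $[0,1]\times\mathbb R$;
\item[(2)] $H_t+\frac\gamma2H_{xx}+(\his^2-\gamma)a_++(\gamma-\los^2)a_-=0$ for every $\gamma\in\mathbb R$;
\item[(3)] $H(0,h)<qH(1,c_1)$.
\end{enumerate}
\end{lemma}

\noindent\textbf{Proof.} Let $F=F_{\los,\his}$, $z=(x-c_0)/\sqrt{1+h-t}$ and $H^0(t,x)=F(z)$. Put $s(z)=\his$ for $z<0$ and $s(z)=\los$ for $z\ge0$. If $\los>0$, then $F'(z)$ is a constant multiple of $e^{-z^2/2s(z)^2}$, so
\begin{equation}\label{heat}
H^0_t+\frac\gamma2H^0_{xx}=\frac{zF'(z)}{2(1+h-t)}\Bigl(1-\frac{\gamma}{s(z)^2}\Bigr).
\end{equation}
This is nonpositive for $\gamma=\los^2$ and for $\gamma=\his^2$. Letting $\los\downarrow0$ gives the same inequalities for $\los=0$, in the sense of distributions.

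Let $H$ be the convolution in $x$ of $H^0$ with a smooth probability density supported in $[-h,h]$, plus $he^{x+\his^2(1-t)}$. It satisfies both inequalities, so
\[
a_+=-\frac{H_t+\frac12\los^2H_{xx}}{\his^2-\los^2}\ge0,\qquad a_-=-\frac{H_t+\frac12\his^2H_{xx}}{\his^2-\los^2}\ge0 .
\]
The expression in (2) is affine in $\gamma$ and vanishes at $\los^2$ and $\his^2$. Property (1) holds because $H^0$ increases in $x$, and because it and its time derivatives are bounded and have Gaussian decay as $x\to-\infty$. Finally, $H(0,h)\to F(-c_0)$ and $H(1,c_1)\to1$ as $h\to0$. \hfill$\blacksquare$

\medskip
Put $\delta=n^{-1/2}$. A \emph{profile} is a smooth function from $\mathbb R$ into the joint space of the parties that is constant near $-\infty$ and constant near $+\infty$. In the rest of this appendix, profiles denoted $\xi$ vanish near $+\infty$, and those denoted $\eta$ vanish near $-\infty$. For a weight $f$ and a Hermitian operator $G$, put
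\[
\E_f(\xi;G)=\int f(x)\langle\xi(x),G\xi(x)\rangle\,dx,\qquad \J(\eta)=\int e^{-x/\delta}[\eta(x)]\,dx .
\]
Write $\E_f(\xi)=\E_f(\xi;\one)$ and $\|\xi\|_*^2=\int e^x\|\xi(x)\|^2dx$. Define the shift
\[
(T_G\xi)(x)=\sum_yP^G_y\,\xi(x-\delta y).
\]
To each certificate we attach the operator $\W=T_KVT_{-L}$. It commutes with differentiation and maps a constant profile $\chi$ to $V\chi$. Implied constants below never depend on $n$ or on the protocol.

\begin{lemma}\label{lem-step}
Let $\zeta=T_{-L}\xi$.
\begin{enumerate}
\item[(1)] $\|\zeta\|_*$ and $\|\W\xi\|_*$ are $O(\|\xi\|_*)$, while $\|\zeta-\xi\|_*$ and $\|\W\xi-V\xi\|_*$ are $O(\delta\|\xi'\|_*)$.
\item[(2)] If $f$ and its first three derivatives are $O(e^x)$, then
\[
\E_f(\W\xi)-\E_f(\xi)=\delta\,\E_{f'}(\zeta;\Delta)+\frac{\delta^2}2\E_{f''}(\zeta;V^*K^2V-L^2)+O(\delta^3\|\xi\|_*^2).
\]
\item[(3)] $\J(\W\eta)\le e^C\J(\eta)\otimes\beta$.
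\end{enumerate}
\end{lemma}

\noindent\textbf{Proof.} \textbf{(1)} Translation by $y$ multiplies $\|\cdot\|_*$ by $e^{y/2}$. Also, $\xi(\cdot-y)-\xi$ is an integral of translates of $\xi'$ over an interval of length $|y|$.

\textbf{(2)} Spectral projections are orthogonal, so $\E_f(T_G\zeta)=\int\langle\zeta(x),f(x+\delta G)\zeta(x)\rangle dx$. Since $\xi=T_L\zeta$ and $\W\xi=T_KV\zeta$, the left side equals
\[
\int\bigl\langle\zeta(x),\bigl(V^*f(x+\delta K)V-f(x+\delta L)\bigr)\zeta(x)\bigr\rangle\,dx .
\]
Now expand $f$ to second order about $x$.

\textbf{(3)} The Fourier transform of $e^{-x/2\delta}\W\eta$ is obtained from that of $e^{-x/2\delta}\eta$ by applying $e^{zK}Ve^{-zL}$. Here $z=-\frac12+it$, and $t$ is $-\delta$ times the frequency. By Plancherel's theorem it suffices to show, for every vector $\chi$, that
\begin{equation}\label{cp}
[e^{zK}Ve^{-zL}\chi]\le e^C[\chi]\otimes\beta .
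\end{equation}
We have $e^{zK}Ve^{-zL}=e^{-zC}\beta^{1/2}X$ with $X=(\beta^{-it}\otimes\tau^{z})V\alpha^{-z}$, and
\[
\Tr_BXX^*=\tau^{z}\N^c(\alpha)\tau^{\bar z}\le\one .
\]
The Choi matrix of $Y\mapsto\Tr_EXYX^*$ has the same nonzero eigenvalues as $\Tr_BXX^*$, because the two are complementary marginals of one vector. It is therefore at most $\one$, which is the Choi matrix of $Y\mapsto(\Tr Y)\one_B$. The difference of these two maps is thus completely positive, and (\ref{cp}) follows. \hfill$\blacksquare$

\subsection{Proof of the CLT (Theorem \ref{thm-CLT})}

If $q\ge1$, take $\eta=0$. Otherwise choose $c_0<c_1<c$, and $\los,\his$ as in Lemma \ref{lem-cert}(iii), with $F_{\los,\his}(-c_0)<q$. Let $\W_0,\W_+,\W_-$ belong to certificates with drifts $0,\Delta_+,\Delta_-$, and let $\beta_0,\beta_+,\beta_-$ be their states on $B$. Take $h,H,w,a_\pm$ from Lemma \ref{lem-H} and put
\[
\lambda_\pm=\frac{a_\pm}{\theta w}.
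\]
These functions have bounded derivatives and take values in some interval $[0,\bar\lambda]$. Only now fix an integer $m$ with $c_1+2\bar\lambda/m<c$. Implied constants may depend on all these choices. Suppose first that $n=km$, and that $n$ is so large that $2\delta\bar\lambda\le1$.

\smallskip
\noindent\emph{Step 1: the splitting.} Divide the rounds into $k$ blocks of length $m$, and put $t_j=jm/n$. For block $j$ and $u\in\{0,+,-\}$, let $\U_u$ act on profiles by running that block with $\W_u$ in place of $V$. The parties' isometries act pointwise in $x$. Put
\[
p_\pm(x)=\delta\lambda_\pm(t_j,x),\qquad p_0=1-p_+-p_-,\qquad \A_j\xi=\sum_up_u\cdot\U_u\xi .
\]
Let $\vartheta:\mathbb R\to[0,1]$ be smooth, with $\vartheta=1$ on $(-\infty,0]$ and $\vartheta=0$ on $[h,\infty)$. Define
\[
\xi_0=\vartheta\phi,\qquad\eta_0=(1-\vartheta)\phi,\qquad\xi_j=\A_j\xi_{j-1},\qquad\eta_j=\A_j\eta_{j-1}.
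\]
Each $\U_u$ acts on constant profiles as the true protocol does. Hence $\xi_k(x)+\eta_k(x)=\Psi$ for all $x$.

\smallskip
\noindent\emph{Step 2: the bound on $\eta_k$.} By convexity,
\[
[\A_j\eta(x)]\le[\U_0\eta(x)]+\delta\bar\lambda\,[\U_+\eta(x)]+\delta\bar\lambda\,[\U_-\eta(x)].
\]
Let $\mathcal T_u$ be the composition of the channels $\nu\mapsto\mathcal D_i(\nu)\otimes\beta_u$ over the rounds $i$ of block $j$. Lemma \ref{lem-step}(3) gives
\[
\J(\eta_j)\le e^{mC}\bigl(\mathcal T_0+\delta\bar\lambda\mathcal T_++\delta\bar\lambda\mathcal T_-\bigr)\bigl(\J(\eta_{j-1})\bigr).
\]
Since $\J(\eta_0)\le[\phi]$, iteration yields
\begin{equation}\label{low}
\J(\eta_k)\le e^{nC}(1+2\delta\bar\lambda)^k\,\nu\le e^{nC+2\bar\lambda\sqrt n/m}\,\nu ,
\end{equation}
where $\nu$ is a null state that does not depend on the sender's strategy.

\smallskip
\noindent\emph{Step 3: regularity of $\xi_j$.} For $f\ge0$, convexity of the squared norm gives
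\begin{equation}\label{convex}
\E_f(\A_j\xi)-\E_f(\xi)\le\sum_u\bigl(\E_{fp_u}(\U_u\xi)-\E_{fp_u}(\xi)\bigr).
\end{equation}
Take $f=e^x$ and apply Lemma \ref{lem-step}(2) to each use of the channel. The term $u=0$ is $O(\delta^2\|\xi\|_*^2)$ because the drift vanishes. So are the other two terms, because $p_\pm$ carries a factor $\delta$. Thus $\|\A_j\xi\|_*\le(1+O(\delta^2))\|\xi\|_*$ for every $\xi$. Moreover,
\[
(\A_j\xi)'=\A_j\xi'+p_+'\cdot(\U_+-\U_0)\xi+p_-'\cdot(\U_--\U_0)\xi .
\]
The last two terms have norm $O(\delta^2\|\xi'\|_*)$ by Lemma \ref{lem-step}(1). As $k\delta^2\le1$, we conclude that $\|\xi_j\|_*$ and $\|\xi_j'\|_*$ are $O(1)$ for all $j\le k$.

\smallskip
\noindent\emph{Step 4: telescoping.} Fix $j$, write $\xi=\xi_{j-1}$, and evaluate $w$ and $a_\pm$ at time $t_j$. Let $U_i$ be the isometry of the true protocol from the start of block $j$ up to, but excluding, its $i$th use of $V$. Put
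\[
\widehat\Gamma=\frac1m\sum_{i=1}^mU_i^*\Gamma U_i .
\]
By Step 3 and Lemma \ref{lem-step}(1), the profile $\zeta$ that occurs at the $i$th use within $\U_u\xi$ satisfies $\|\zeta-U_i\xi\|_*=O(\delta)$. Apply (\ref{convex}) with $f=w$, noting that $wp_\pm=\delta a_\pm/\theta$. Lemma \ref{lem-step}(2) gives
\begin{multline*}
\E_w(\xi_j)-\E_w(\xi)\le m\delta^2\Bigl(\tfrac12\E_{w''}(\xi;\widehat\Gamma)+\E_{a_+'}(\xi;\his^2-\widehat\Gamma)\\
+\E_{a_-'}(\xi;\widehat\Gamma-\los^2)\Bigr)+O(\delta^3).
\end{multline*}
Differentiate Lemma \ref{lem-H}(2) in $x$ and substitute $\widehat\Gamma$ for $\gamma$. The bracket is seen to equal $-\E_{w_t}(\xi)$, whatever $\widehat\Gamma$ may be. Since $t_j-t_{j-1}=m\delta^2$, we obtain
\[
\E_{w(t_j,\cdot)}(\xi_j)\le\E_{w(t_{j-1},\cdot)}(\xi_{j-1})+O(\delta^3).
\]
Summing over $j$,
\begin{equation}\label{high}
\E_{w(1,\cdot)}(\xi_k)\le\E_{w(0,\cdot)}(\xi_0)+O(\delta)\le H(0,h)+O(\delta).
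\end{equation}

\smallskip
\noindent\emph{Step 5: conclusion.} Let $\bar\xi$ and $\bar\eta$ be the averages of $\xi_k$ and $\eta_k$ under the bounded probability density $w(1,x)1\{x<c_1\}/H(1,c_1)$. Then $\Psi=\bar\xi+\bar\eta$. By convexity, (\ref{high}) and Lemma \ref{lem-H}(3), we have $\|\bar\xi\|^2\le q$ for large $n$. By convexity and (\ref{low}),
\[
[\bar\eta]\le O(1)\,e^{c_1\sqrt n}\J(\eta_k)\le O(1)\,e^{nC+(c_1+2\bar\lambda/m)\sqrt n}\,\nu .
\]
For general $n$, apply this to the first $m\lfloor n/m\rfloor$ rounds, and run the true protocol on both vectors thereafter. Because $\beta_0>0$, the Choi matrix of $\N$ is at most a constant times $\one\otimes\beta_0$. So the remaining rounds cost only a bounded factor. Since $c_1+2\bar\lambda/m<c$, (\ref{split}) follows. \hfill$\blacksquare$

\section{Appendix: Proofs for channels}

\subsection{Consequences of the CLT}

\noindent\textbf{Upper bound in Theorem \ref{thm-value}.} Let $c>r(\varepsilon)$ and choose $q$ with $p(c)<q<1-\varepsilon$. Given a code with error at most $\varepsilon$, split the final vector for message $\mu$ as $\xi_\mu+\eta_\mu$. The same $\nu$ serves for all messages. By Minkowski's inequality,
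\[
\sqrt{1-\varepsilon}\le\Bigl(\frac1M\sum_\mu\|\Lambda_\mu^{1/2}(\xi_\mu+\eta_\mu)\|^2\Bigr)^{1/2}\le\sqrt q+\Bigl(\frac{e^{nC+c\sqrt n}}M\sum_\mu\Tr\Lambda_\mu\nu\Bigr)^{1/2}.
\]
The last sum equals $1$, so $\log M\le nC+c\sqrt n+O(1)$.

\smallskip
\noindent\textbf{Upper bound in Theorem \ref{thm-fixed}(i).} An adaptive test is a protocol in which the sender merely feeds the channel with what she is handed. Its final states under the two hypotheses are $[\Psi]$ and the unique null state $\nu$. If $\Tr\Lambda[\Psi]\ge1-\varepsilon$, then as above $\sqrt{1-\varepsilon}\le\sqrt q+(e^{nC+c\sqrt n}\Tr\Lambda\nu)^{1/2}$. Hence $-\log b_n(\varepsilon)\le nC+c\sqrt n+O(1)$.

\smallskip
\noindent\textbf{Theorem \ref{thm-fixed}(ii).} Here $\psi_{RY}=\psi_R\otimes\varphi$, so $C=\log\dim X-h_*$. The null state has the form $(\dim X)^{-n}\one\otimes\nu_Q$. For $c>r(1-\varepsilon)$, apply the CLT with $q=\varepsilon$ to get $[\eta]\le e^{-nh_*+c\sqrt n}\one\otimes\nu_Q$. We have $\|\eta\|\ge1-\sqrt\varepsilon$. The purified distance between $\Psi$ and $\eta/\|\eta\|$ is the distance from $\Psi$ to the line through $\eta$, so it is at most $\sqrt\varepsilon$. Partial traces do not increase it. Therefore $H_{\min}^{\sqrt\varepsilon}(X^n|Q)\ge nh_*-c\sqrt n-O(1)$. \hfill$\blacksquare$

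\subsection{A single block}

Fix $\rho\in\Pi$, with $v(\rho)=\sigma^2$, and nonzero numbers $z_1>\dots>z_J$. Put $z_0=\infty$, let $Z$ be standard normal, and let
\[
\gamma_j=NC+z_j\sqrt N,\qquad f_j(\sigma)=\Pr(z_j\le\sigma Z<z_{j-1}).
\]
Write $\Omega=\psi^{\otimes N}$ and $\pi=(\psi_R\otimes\beta_\rho)^{\otimes N}$. In the state $\Omega$, the observable $\imath=\log\psi_E^{\otimes N}-\log\pi$ is a sum of $N$ i.i.d.\ terms with mean $C$ and variance $\sigma^2$. It takes $N^{O(1)}$ values. Put $\chi_j=1\{\imath\ge\gamma_j\}$, $\chi_0=0$ and $\Omega_\gamma=1\{\imath=\gamma\}\Omega$. By the classical CLT, $\|(\chi_j-\chi_{j-1})\Omega\|^2\to f_j(\sigma)$ as $N\to\infty$.

The receiver cannot measure $\chi_j$, since it involves $E$. A substitute is given by a nested version of the tests of Li (2014).

\begin{lemma}\label{lem-test}
There are projections $0=P_0\le P_1\le\dots\le P_J$ on $(R\otimes B)^{\otimes N}$ such that $\Tr P_j\pi\le Je^{-\gamma_j}$ and $\|(P_j-\chi_j)\Omega\|\to0$.
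\end{lemma}

\noindent\textbf{Proof.} Let $\Omega=\sum_x\sqrt{y_x}\,a_x\otimes e_x$ be a Schmidt decomposition across $RB$ and $E$. Put $a_{x,i}=1\{\pi\le y_xe^{-\gamma_i}\}a_x$, and let $P_j$ project onto the span of the $a_{x,i}$ with $i\le j$. Orthonormalize these vectors in increasing order of $y_xe^{-\gamma_i}$. Each new vector stays in the range of the corresponding $1\{\pi\le y_xe^{-\gamma_i}\}$. Hence $\Tr P_j\pi\le\sum_{i\le j}\sum_xy_xe^{-\gamma_i}\le Je^{-\gamma_j}$.

The vector $\chi_j\Omega=\sum_x\sqrt{y_x}\,a_{x,j}\otimes e_x$ is fixed by $P_j$, so $(P_j-\chi_j)\Omega=\sum_{\gamma<\gamma_j}P_j\Omega_\gamma$. The $RB$-marginal of $\Omega_\gamma$ is at most $\sum_yy\,1\{\pi=ye^{-\gamma}\}\le e^\gamma\pi$, where $y$ runs over the distinct $y_x$. Thus $\|P_j\Omega_\gamma\|^2\le Je^{\gamma-\gamma_j}$, and
\[
\|(P_j-\chi_j)\Omega\|\le N^{O(1)}e^{-N^{1/4}/2}+\|1\{\gamma_j-N^{1/4}\le\imath<\gamma_j\}\Omega\| .
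\]
This tends to zero, also when $\sigma=0$, because $z_j\ne0$. \hfill$\blacksquare$

\medskip
The next scheme combines position-based coding (Anshu, Jain and Warsi 2019), sequential decoding (Sen 2012) and stop feedback (Polyanskiy, Poor and Verd\'u 2011). It also uses the coding theorem of Bennett et al.\ (2002): at every rate below $C$ there are entanglement-assisted codes, without feedback, whose maximal error probability tends to zero.

\begin{lemma}\label{lem-block}
Consider the free case with $C>0$, and put $\ell_j=\lfloor(\gamma_j-N^{1/4})/\log2\rfloor$. There is a scheme for sending $\ell_1$ bits, in at most $J$ stages with one feedback bit each, with the following properties. Uniformly in the message, it stops at stage $j$ with the correct output with probability $f_j(\sigma)+o(1)$. It has then used the channel $N+(z_1-z_j)\sqrt N/C+o(\sqrt N)$ times.
\end{lemma}

\noindent\textbf{Proof.} The parties share $2^{\ell_1}$ purifications of $\rho^{\otimes N}$, one for each message. The sender transmits her half of the one indexed by the message $\mu$. At stage $j$ the receiver knows all but the last $\ell_j$ bits of $\mu$. For each remaining candidate $l$ in turn he measures $P_j^{(l)}$, which is $P_j$ applied to the output and to his half of copy $l$. He stops at the first positive result.

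If there is none and $j<J$, the sender transmits the next $\ell_j-\ell_{j+1}$ bits using fresh entanglement. By the cited theorem this takes $(z_j-z_{j+1})\sqrt N/C+o(\sqrt N)$ uses, and fails with a vanishing probability that we may ignore.

Suppress the unused copies from the notation and put $\phi_i=(\one-\chi_i)\Omega$. The vector $\Omega_\gamma$ is the long-run average over $t$ of $e^{it(\imath-\gamma)}\Omega$. Each of the latter vectors has $B$-marginal $\beta_\rho^{\otimes N}$. By convexity, the $B$-marginal of $\Omega_\gamma$ is at most $\beta_\rho^{\otimes N}$. So $\|P_j^{(l)}\Omega_\gamma\|^2\le\Tr P_j\pi$ for $l\ne\mu$. Summing over the false candidates at stage $j$ gives, for every $i$,
\begin{equation}\label{false}
\sum_{l\ne\mu}\|P_j^{(l)}\phi_i\|^2\le2^{\ell_j}N^{O(1)}e^{-\gamma_j}\to0 .
\end{equation}
For any projections $Q_1,\dots,Q_s$ and any vector $\chi$,
\[
\|\chi-(\one-Q_s)\cdots(\one-Q_1)\chi\|^2\le\sum_l\|Q_l\chi\|^2 .
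\]
This follows by induction from the orthogonal decomposition $\chi-(\one-Q)\chi'=Q\chi+(\one-Q)(\chi-\chi')$. By (\ref{false}), any run of negative tests of false candidates therefore changes $\phi_i$ by $o(1)$.

For the true candidate, Lemma \ref{lem-test} and $P_{j-1}\le P_j$ give
\[
(\one-P_j)\phi_{j-1}=\phi_j+o(1),\qquad P_j\phi_{j-1}=(\chi_j-\chi_{j-1})\Omega+o(1).
\]
By induction, the unnormalized vector after $j$ wholly negative stages is $\phi_j+o(1)$. The one for a correct stop at stage $j$ is $(\chi_j-\chi_{j-1})\Omega+o(1)$, whose squared norm tends to $f_j(\sigma)$. \hfill$\blacksquare$

\subsection{Proof of Theorem \ref{thm-strategy} and of the lower bounds}

Let $c<c_1<c_2<r(\varepsilon)$, so that $p(c_2)>1-\varepsilon$.

\smallskip
\noindent\emph{Step 1: a Gaussian walk.} Let $Z_1,Z_2,\dots$ be independent standard normals, $W_0=0$, and
\[
W_i=W_{i-1}+\frac{\sigma_iZ_i}{\sqrt k},\qquad
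\sigma_i=\begin{cases}\hi&\text{if }W_{i-1}<c_2,\\ \lo&\text{if }W_{i-1}\ge c_2.\end{cases}
\]
We claim that $\liminf_k\Pr(W_k>c_1)\ge p(c_2)$. For $\lo>0$ this is the argument of Chen, Epstein and Zhang (2021). Let $F=F_{\lo,\hi}$ and $H^0(t,x)=F((x-c_2)/\sqrt{1+h-t})$. The derivatives $H^0_t$ and $H^0_{xx}$ are Lipschitz. By (\ref{heat}), $H_t^0+\frac12\sigma_i^2H^0_{xx}$ vanishes at $x=W_{i-1}$. Expanding and telescoping gives $\mathbb E H^0(1,W_k)=H^0(0,0)+O(k^{-1/2})$. Since $H^0(1,x)\le1\{x>c_1\}+F((c_1-c_2)/\sqrt h)$, the claim follows as $h\to0$.

For $\lo=0$, the walk is frozen once it is at or above $c_2$. The claim is then trivial if $c_2\le0$. If $c_2>0$, Donsker's theorem and the reflection principle show that it reaches $c_2$ with limiting probability $2\Phi(-c_2/\hi)=p(c_2)$.

Fix $k$ with $\Pr(W_k>c_1)>1-\varepsilon$. Then fix a grid of nonzero numbers $z_1>\dots>z_J$, with mesh less than $(c_1-c)/\sqrt k$, so wide that the event
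\[
\mathcal G=\{W_k>c_1,\text{ and }z_J\le\sigma_iZ_i<z_1\text{ for all }i\le k\}
\]
still has probability greater than $1-\varepsilon$. Define $j_i$ by $z_{j_i}\le\sigma_iZ_i<z_{j_i-1}$. On $\mathcal G$,
\begin{equation}\label{good}
\sum_{i=1}^kz_{j_i}>c\sqrt k .
\end{equation}

\smallskip
\noindent\emph{Step 2: the code.} If $C=0$, then $\hi=0$ and $c<0$, so one message suffices. Otherwise let $N$ be least with $k\ell_1\log2\ge nC+c\sqrt n$. Then $N\sim n/k$, and equality holds up to $O(1)$. Send $k$ strings of $\ell_1$ bits by Lemma \ref{lem-block}, using for the $i$th an input in $\Pi$ with variance $\sigma_i^2$.

When block $i$ stops at stage $j$, the receiver draws $\sigma_iZ_i$ from its law conditioned on $[z_j,z_{j-1})$. He updates $W_i$ and announces $\sigma_{i+1}$ with one bit. He gives up if that interval has probability zero, if the block fails to stop, or if the $n$ uses run out. At most $k(J+1)$ bits are fed back.

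Disregard the limit of $n$ uses for a moment. By Lemma \ref{lem-block}, the probability that all blocks are decoded correctly and $\mathcal G$ occurs tends to $\Pr(\mathcal G)$. On that event, the total number $n'$ of uses satisfies
\[
Cn'=k\ell_1\log2-\sqrt N\sum_iz_{j_i}+o(\sqrt n)=nC+\Bigl(c-\frac1{\sqrt k}\sum_iz_{j_i}\Bigr)\sqrt n+o(\sqrt n).
\]
There are finitely many sequences $(j_i)$, so (\ref{good}) gives $n'\le n$ for large $n$. This proves Theorem \ref{thm-strategy} and completes the proof of Theorem \ref{thm-value}.

\smallskip
\noindent\emph{Step 3: the test.} In the fixed case take $N=\lfloor n/k\rfloor$. In block $i$ the experimenter uses $N$ purified copies of an input in $\Pi$ with variance $\sigma_i^2$. He measures the projections $P_j-P_{j-1}$, and updates the walk as in Step 2. He announces $\N$ if every block yields an index $j_i\le J$ and (\ref{good}) holds. Under $\N$ this has probability at least $\Pr(\mathcal G)-o(1)$.

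Under the constant channel each block is in the state $\pi$, so outcome $j$ has conditional probability at most $Je^{-\gamma_j}$. Hence, for large $n$,
\[
b_n(\varepsilon)\le J^{2k}\exp\bigl(-kNC-c\sqrt{kN}\bigr)=\exp\bigl(-nC-c\sqrt n+O(1)\bigr).
\]
This completes the proof of Theorem \ref{thm-fixed}(i). \hfill$\blacksquare$

\end{document}
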